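\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Toeplitz Operators with Complex Symbols on Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of the non-normal Toeplitz operators defined by a fixed complex-valued symbol $f$ on the high powers of a hermitian holomorphic line bundle. For almost every smooth $f$ they are shown to be asymptotically distributed according to the push forward of the curvature volume under $f$. This was known for real symbols, and it fails for simple complex ones. The result holds for semi-positive line bundles and for super Toeplitz operators on harmonic $(0,q)$-forms. Here ``almost every'' refers to any Gaussian Fourier series whose coefficients decay more slowly than exponentially. The condition is optimal: on a manifold with a circle symmetry, exponential decay makes the conclusion fail almost surely. The proof is based on the complex powers of the symbol.
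\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic line bundle $L$, with a smooth fiber metric $\phi$, over a compact connected hermitian manifold $(X,\omega)$ of dimension $n$. We write $X(q)$ for the open set where the curvature $\partial\db\phi$ is non-degenerate of index $q$, and $\eta_p$ for $\eta^p/p!$. A function $f$ on $X$ defines a Toeplitz operator $T_f$ on each of the spaces $H^0(X,L^k)$. Let $\tau_1,\tau_2,\dots$ be its eigenvalues, repeated according to algebraic multiplicity. If $f$ is \emph{real} and $L$ is positive, a theorem of Boutet de Monvel and Guillemin \cite{BG} says that
\begin{equation}\label{law}
k^{-n}\sum_i\delta_{\tau_i}\longrightarrow f_*\mu,\qquad \mu=(2\pi)^{-n}1_{X(0)}(i\partial\db\phi)_n,
\end{equation}
weakly as $k\to\infty$. Berman \cite{Be2} proved \eqref{law}, again for real symbols, assuming only that $X(1)$ is empty, and extended it to harmonic forms.

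When $f$ is complex-valued the operator is in general not normal, and \eqref{law} can fail completely. For instance, the symbol $z/(1+|z|^2)$ on the Riemann sphere gives a nilpotent operator for every $k$. Moreover the spectrum is very unstable \cite{BU}. The known positive results exploit this instability, following the work of Hager and Sj\"ostrand on pseudodifferential operators \cite{HS,Sj}: the law \eqref{law} is restored if one adds a small random matrix, chosen anew for each $k$. This was shown for tori by Christiansen and Zworski \cite{CZ} and Vogel \cite{Vo}, and for positive line bundles by Oltman \cite{Ol}. Such a perturbation couples distant points of $X$, which a Toeplitz operator does only with exponentially small strength. Hence these results do not decide whether \eqref{law} holds for the operators $T_f$ themselves, when $f$ is a typical function.

The purpose of this paper is to show that it does. Let $\gamma$ be a Gaussian series in the eigenfunctions of the Laplacian of $X$, with coefficients of size $e^{-a(\lambda)}$ at the frequency $\lambda$. Let $f_0$ be any Lipschitz function. Our main result (theorem \ref{main}) is that
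\begin{quote}
\emph{if $X(1)$ is empty and $a(\lambda)=o(\lambda)$, then \eqref{law} holds almost surely for the symbol $f=f_0+\gamma$.}
\end{quote}
The symbol is chosen once and does not depend on $k$. In particular \eqref{law} holds for almost every $f\in C^\infty(X,\C)$, in the sense of prevalence. The growth $a(\lambda)\sim c\lambda$ corresponds to real analytic symbols, and this is the true borderline. When $(X,L)$ admits a circle action, we find that \eqref{law} holds in probability for $f=\gamma$ if and only if $\liminf a(\lambda)/\lambda=0$ (corollary \ref{iff}).

Two earlier results concern a fixed symbol in other settings. Bordeaux Montrieux and Sj\"ostrand \cite{BS} obtained an almost sure Weyl law for the large eigenvalues of elliptic differential operators having a certain symmetry, perturbed by a random potential of finite smoothness. For classical Toeplitz matrices, Widom \cite{W1,W2} proved the analogue of \eqref{law} for classes of non-smooth symbols, and conjectured that analyticity is the only obstruction. Our theorem is an almost sure version of this principle for line bundles, in any dimension. It gives no criterion for an individual symbol, and we do not identify the limit distribution in the analytic case.

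Part 1 treats holomorphic sections. As in \cite{W1,HS}, the problem is reduced to a lower bound for $|\det(T_f-z)|$. We also borrow from \cite{HS,Sj} the scheme of deriving such a bound from Jensen's formula, an upper bound on a disc of parameters, and a lower bound at one point of the disc. What is new is the choice of the disc. It consists of the complex powers $(f-z)^u$, which join $f-z$ to the constant $1$, whose determinant is known. Since $\int\log|(f-z)^u|\,d\mu$ is harmonic in $u$, almost nothing is lost along the way. The powers jump across a real hypersurface. Removing their frequencies above $\lambda$ spreads the jump over a layer of volume $O(1/\lambda)$, and the determinant then has only $O(k^n/\lambda)$ zeros in $u$. Each zero costs a factor of about $e^{-a(\lambda)}$, which explains the condition on $a(\lambda)/\lambda$.

No spectral gap is needed, only a Hilbert--Schmidt estimate. It is proved in part 2, where the theorem is also extended to harmonic forms and super Toeplitz operators.

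\part{Holomorphic sections}

Throughout this part $X(1)$ is assumed to be empty, as it is when $L$ is semi-positive. Put $\Hk=H^0(X,L^k)$ and let $P$ be the orthogonal projection of $L^2(X,L^k)$ onto $\Hk$, so that $T_f=Pf$ on $\Hk$. If $(\psi_i)$ is an orthonormal basis of $\Hk$, then $B_k=\sum|\psi_i|^2$ is the Bergman function. Integrals and volumes $|E|$ are taken with respect to $\omega_n$ unless another measure is indicated. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $\|b\|_{\Lip}$ for the sum of $\sup|b|$ and the Lipschitz constant of $b$.

Only two properties of the spaces $\Hk$ will be used. The first one is proved in \cite{Be1,Be2}:
\begin{equation}\label{A}
B_k\le Ck^n,\qquad k^{-n}B_k\,\omega_n\to\mu\ \text{ in total variation.}
\end{equation}
Consequently $\dim\Hk=O(k^n)$, and $k^{-n}\int vB_k\to\int v\,d\mu$ for every integrable $v$. The second one is that, for all Lipschitz functions $b$,
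\begin{equation}\label{B}
\|(1-P)bP\|_2^2\le\varepsilon_kk^n\|b\|_{\Lip}^2,
\end{equation}
where $\varepsilon_k\to0$. By proposition \ref{hankel} below one may take $\varepsilon_k=Ck^{-1/3}$.

It costs nothing to allow lower order terms. Thus we also fix non-random operators $R_k$ on $\Hk$ and, increasing $\varepsilon_k$ if necessary, assume that
\begin{equation}\label{R}
\|R_k\|\le1/4,\qquad\|R_k\|_1\le\varepsilon_kk^n .
\end{equation}

Next we define the random symbols. Let $\Delta$ be the non-negative Laplace--Beltrami operator of $X$, and let $(e_j)$ be an orthonormal basis of $L^2(X)$ with $\Delta e_j=\lambda_j^2e_j$, $\lambda_j\geq0$. Fix a non-decreasing function $a\ge0$ on $[0,\infty)$ such that $\sum e^{-a(\lambda_j)}\|e_j\|_{\Lip}<\infty$, and put
\begin{equation}\label{gamma}
\gamma=\sum_je^{-a(\lambda_j)}\xi_je_j,
\end{equation}
where the $\xi_j$ are independent complex Gaussian variables with density $\pi^{-1}e^{-|\xi|^2}$. The series converges almost surely in $C^1(X)$, and $\|\gamma\|_{\Lip}$ has finite expectation. Adding a constant to $a$ makes $\gamma$ as small as we please.

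\section{Estimates for Toeplitz determinants}

Nothing in this section is random. We begin with an upper bound.

\begin{lem}\label{upper}
Let $b>0$ be a Lipschitz function and let $G$ be a continuous function with $|G|\le b$. Then
\[
\log|\det(T_G+R_k)|\le\int(\log b)B_k+\varepsilon_kk^n\big(\|b\|_{\Lip}\|1/b\|_{\Lip}+\sup(1/b)\big).
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality $K=T_b^{-1/2}T_GT_b^{-1/2}$ is a contraction. Put $E=T_b^{-1/2}R_kT_b^{-1/2}$. Hadamard's inequality, applied in an orthonormal basis of eigenvectors of $E^*E$, gives $|\det(K+E)|\le e^{\|E\|_1}$. Hence
\[
\log|\det(T_G+R_k)|\le\log\det T_b+\varepsilon_kk^n\sup(1/b).
\]
If the $\psi_i$ are eigenvectors of $T_{1/b}$, the concavity of the logarithm gives
\[
\log\det T_{1/b}=\sum_i\log\int b^{-1}|\psi_i|^2\ge-\int(\log b)B_k .
\]
Finally, $T_{1/b}T_b$ has positive eigenvalues, so that
\[
\log\det T_{1/b}+\log\det T_b\le\Tr(T_{1/b}T_b-1)=-\Tr\big(Pb^{-1}(1-P)bP\big).
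\]
By \eqref{B} the right hand side is at most $\varepsilon_kk^n\|b\|_{\Lip}\|1/b\|_{\Lip}$. The three estimates together prove the lemma.
\end{proof}

Lower bounds will come from the following form of Cartan's lemma. The unit disc is denoted by $\D$.

\begin{lem}\label{cartan}
Let $p$ be an entire function with $p(0)\ne0$ and $|p(u)|\le e^r|p(0)|$ for $|u|\le3/2$. Let $0<\delta\le1/8$ and $s>0$. Then, with an absolute constant $C$,
\[
\log|p(1+\delta t)|\ge\log|p(0)|-Cr\big(1+s+\log(1/\delta)\big)
\]
for all $t\in\D$ outside a set of area at most $2\pi e^{-s}$.
\end{lem}

\begin{proof}
Assume that $p(0)=1$ and let $u_1,\dots,u_J$ be the zeros in the disc $|u|<5/4$. Jensen's formula gives $J\le r/\log(6/5)$. Divide $p$ by the Blaschke product of this disc with the same zeros. The quotient has no zeros there, its modulus is at most $e^r$, and it is at least $1$ at the origin. By Harnack's inequality its modulus is at least $e^{-Cr}$ for $|u|\le9/8$. For such $u$ the Blaschke factors have modulus at least $|u-u_j|/3$. Thus
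\[
\log|p(u)|\ge-Cr+\sum_j\log|u-u_j|,\qquad|u|\le9/8 .
\]
If $J\geq1$, the inequality between the geometric and arithmetic means gives
\[
\int_\D\prod_j|1+\delta t-u_j|^{-1/J}\le\frac1J\sum_j\int_\D|1+\delta t-u_j|^{-1}\le\frac{2\pi}{\delta}.
\]
So the integrand exceeds $e^s/\delta$ on a set of area at most $2\pi e^{-s}$. Outside this set $\sum\log|1+\delta t-u_j|\ge-J(s+\log(1/\delta))$.
\end{proof}

We now construct the disc of symbols. Let $M\ge1$ and $0<w<1/4$. A function $F$ is called \emph{$(M,w)$-admissible} if $\|F\|_{\Lip}\le M$ and
\begin{equation}\label{adm}
\big|\{|\im F|<\ell\}\big|\le M\ell,\qquad\big|\{|F|<\ell\}\big|\le M\ell^2\qquad\text{for all }\ell\ge w.
\end{equation}
From now on constants may depend on $M$, but not on $F$, $w$ or $k$. For an admissible $F$ put
\[
m=|F|+w,\qquad h=\log m+i\arg F,
\]
where $\arg$ takes values in $(-\pi,\pi]$ and $\arg0=0$. The function $h$ is bounded, though in general discontinuous, and $|e^h-F|=w$.

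Fix an even function $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$, and let $S=\vartheta(w\sqrt\Delta)$. Then $S1=1$, and $S$ takes values in the span of the $e_j$ with $\lambda_j\le1/w$. By the semiclassical functional calculus (see e.g.\ \cite{BGT}) its kernel satisfies, for every $N$,
\begin{equation}\label{kernel}
|S(x,y)|\le C_Nw^{-2n}\big(1+d(x,y)/w\big)^{-N}.
\end{equation}
In particular $S$ is uniformly bounded on $L^\infty(X)$ and $|SF-F|\le Cw$. Sobolev's inequality gives $\|Sv\|_{\Lip}\le Cw^{-n-2}\sup|v|$.

\begin{lem}\label{powers}
If $F$ is $(M,w)$-admissible and $|u|\le3/2$, then
\[
\int_X\frac{|Se^{uh}-e^{uh}|+w}{|e^{uh}|}\le Cw .
\]
\end{lem}

\begin{proof}
Since $m$ is bounded we have $|e^{uh}|\ge m^{3/2}/C$. By \eqref{adm}, $|\{m<\ell\}|\le M\ell^2$ for all $\ell>0$, and hence $\int m^{-3/2}\le C$. This takes care of the term $w$. For the other term, write
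\[
\frac{Se^{uh}(x)}{e^{uh(x)}}-1=\int_XS(x,y)Q(x,y)\,\omega_n(y),\qquad Q(x,y)=e^{u(h(y)-h(x))}-1 .
\]
Put $d=d(x,y)$ and $\beta=|\im F(x)|$. Both $m(y)/m(x)$ and its inverse are at most $1+Md/w$, so that $|Q|\le C(1+d/w)^2$ always holds.

Suppose first that $\beta\ge2Md+w$. Then the segment from $F(x)$ to $F(y)$ does not meet the real axis, and its points have modulus at least $|F(x)|/2\ge m(x)/4$. Therefore $|h(y)-h(x)|\le8Md/m(x)\le4$, which gives $|Q|\le Cd/m(x)$. In the opposite case $1+\beta/w\le C(1+d/w)$. Hence in both cases
\[
|Q(x,y)|\le\frac{Cd}{m(x)}+C\frac{(1+d/w)^4}{(1+\beta/w)^2}.
\]
Integrating in $y$ and using \eqref{kernel} we obtain
\[
\Big|\frac{Se^{uh}}{e^{uh}}-1\Big|\le\frac{Cw}{m}+\frac{C}{(1+|\im F|/w)^2}.
\]
The integral of the first term is at most $Cw$. By \eqref{adm}, the integral of the second one is at most $C\sum_{i\ge0}4^{-i}M2^iw\le Cw$.
\end{proof}

The perturbations of the symbol that we will use are
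\begin{equation}\label{v}
v_u=S(e^{uh}-e^h),\qquad u\in\C .
\end{equation}
They depend holomorphically on $u$, and $v_1=0$. Since $|h|m^{7/8}$ is bounded,
\begin{equation}\label{vsmall}
\|v_u\|_{L^2(X)}\le C_1|u-1|\qquad\text{for }|u-1|\le1/8,
\end{equation}
where we may assume that $C_1\ge1$. The next proposition says that most of these perturbations give a determinant of nearly maximal size, even when they are extremely small.

\begin{prop}\label{lower}
Let $F$ be $(M,w)$-admissible, where $w$ is small depending on $M$, and suppose that $\varepsilon_k\le w^{2n+10}$. Let $\tilde F$ be continuous with $|\tilde F-F|\le w$. If $0<\delta\le w^2$ and $s>0$, then
\[
\log|\det(T_{\tilde F+v_{1+\delta t}}+R_k)|\ge\int(\log m)B_k-Cwk^n\big(1+s+\log(1/\delta)\big)
\]
for all $t\in\D$ outside a set of area at most $2\pi e^{-s}$.
\end{prop}

\begin{proof}
Put $G_u=\tilde F+v_u$. Then
\[
G_u-Se^{uh}=(\tilde F-F)+(F-SF)+S(F-e^h),
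\]
so that $|G_u-Se^{uh}|\le C_2w$. Consider the entire function
\[
p(u)=\det(T_{G_u}+R_k)\exp\Big(-u\int hB_k\Big).
\]
Let $|u|\le3/2$ and apply lemma \ref{upper} with $b=|Se^{uh}|+C_2w$. As $|e^{uh}|\le Cw^{-3/2}$, we have $\|b\|_{\Lip}\le Cw^{-n-7/2}$ and $\|1/b\|_{\Lip}\le Cw^{-n-11/2}$. The error term in the lemma is thus at most $C\varepsilon_kw^{-2n-9}k^n\le Cwk^n$. Moreover,
\[
\log b-\re(uh)\le\frac{|Se^{uh}-e^{uh}|+C_2w}{|e^{uh}|}.
\]
By lemma \ref{powers} and the bound $B_k\le Ck^n$ it follows that
\[
\log|p(u)|\le Cwk^n\qquad\text{for }|u|\le3/2 .
\]
At the origin $|G_0-1|\le C_2w$. Hence $T_{G_0}+R_k=1+E$, where $\|E\|\le1/2$ and $\|E\|_1\le Cwk^n$. This gives
\[
\log|p(0)|\ge-2\|E\|_1\ge-Cwk^n .
\]
Thus lemma \ref{cartan} applies with $r=Cwk^n$. It only remains to note that $\re h=\log m$ and that $\delta\int|h|B_k\le Cw^2\log(1/w)k^n\le Cwk^n$.
\end{proof}

\section{The distribution of the eigenvalues}

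Fix a complex-valued Lipschitz function $f_0$ and let $f=f_0+\gamma$. For $z\in\C$, denote by $\mathcal A_M(z)$ the event that $\|f-z\|_{\Lip}\le M$ and that $f-z$ satisfies the inequalities \eqref{adm} for all $\ell>0$.

The functions $v_u$ depend on the symbol, so they cannot be used directly as translations of $\gamma$. We get around this by splitting $\gamma$ into two independent parts. The large part determines $v_u$ and the small part absorbs it.

\begin{prop}\label{prob}
Fix $z$ and $M$. If $w$ is small and $\varepsilon_k\le w^{2n+10}$, then the probability that $\mathcal A_M(z)$ occurs and
\[
\log|\det(T_f+R_k-z)|<\int\log|f-z|\,B_k-C\big(\sqrt w+w\,a(1/w)\big)k^n
\]
is at most $C\exp(-w^{-1/2}/2)$.
\end{prop}

\begin{proof}
Put $s=w^{-1/2}$ and $\kappa=we^{-s}\le w^2$. Let $\gamma_1,\gamma_2$ be independent copies of $\gamma$. Since $\sqrt{1-\kappa^2}\gamma_1+\kappa\gamma_2$ has the same law as $\gamma$, we may assume that
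\[
f-z=F+\kappa\gamma_2,\qquad F=f_0-z+\sqrt{1-\kappa^2}\,\gamma_1 .
\]
By Markov's inequality,
\begin{equation}\label{markov}
\Prob\big(\|\kappa\gamma_2\|_{\Lip}>w\big)\le Ce^{-s}.
\end{equation}
If $\|\kappa\gamma_2\|_{\Lip}\le w$ and $\mathcal A_M(z)$ occurs, then $F$ is $(4M,w)$-admissible and $|f-z|\le m=|F|+w$.

Now condition on $\gamma_1$, assuming that $F$ is $(4M,w)$-admissible. Then $m$ and $v_u$ are no longer random. Put $\delta=\kappa e^{-a(1/w)}/C_1$, and let $\Theta$ be the right hand side of the inequality in proposition \ref{lower}. With our choice of $s$ and $\delta$,
\[
\Theta\ge\int(\log m)B_k-C\big(\sqrt w+w\,a(1/w)\big)k^n .
\]
So it is enough to estimate $\Prob(\gamma_2\in\mathcal E)$, where $\mathcal E$ is the set of functions $g$ such that $\log|\det(T_{F+\kappa g}+R_k)|<\Theta$.

Let $t\in\D$. The function $v_{1+\delta t}$ contains only frequencies up to $1/w$. By \eqref{vsmall} it can therefore be written as a finite sum
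\[
v_{1+\delta t}=\kappa\sum_je^{-a(\lambda_j)}c_je_j,\qquad|c|^2=\sum|c_j|^2\le1 .
\]
If $\rho$ is the standard Gaussian density on $\C^N$, then $\int\rho(\xi)^2/\rho(\xi-c)\,d\xi=e^{2|c|^2}$. Hence the Cauchy--Schwarz inequality gives
\[
\Prob(\gamma_2\in\mathcal E)^2\le e^2\,\Prob\big(\gamma_2+\kappa^{-1}v_{1+\delta t}\in\mathcal E\big).
\]
Take the average over $t\in\D$ and change the order of integration. Whenever $|\kappa\gamma_2|\le w$, proposition \ref{lower} applies to $\tilde F=F+\kappa\gamma_2$. It shows that $\gamma_2+\kappa^{-1}v_{1+\delta t}$ lies in $\mathcal E$ for a proportion at most $2e^{-s}$ of the $t$. In view of \eqref{markov} we get $\Prob(\gamma_2\in\mathcal E)^2\le Ce^{-s}$, uniformly in $F$. Integrating over $\gamma_1$ and using \eqref{markov} once more completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Assume that $X(1)$ is empty. Let $f=f_0+\gamma$, where $f_0$ is a complex-valued Lipschitz function and $\gamma$ is given by \eqref{gamma}. Let $R_k$ be non-random operators with $\sup_k\|R_k\|<\infty$ and $\|R_k\|_1=O(k^{n-c})$ for some $c>0$, for instance $R_k=0$. Denote by $\tau_i$ the eigenvalues of $T_f+R_k$ and put $\nu_k=k^{-n}\sum_i\delta_{\tau_i}$.
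\begin{enumerate}
\item[(i)] If $a(\lambda)/\lambda\to0$ as $\lambda\to\infty$, then almost surely $\nu_k\to f_*\mu$. That is, almost surely
\[
\lim_kk^{-n}\sum_i\varphi(\tau_i)=(2\pi)^{-n}\int_{X(0)}\varphi(f)\,(i\partial\db\phi)_n
\]
for all continuous functions $\varphi$ on $\C$.
\item[(ii)] If $\liminf_{\lambda\to\infty}a(\lambda)/\lambda=0$, the same limits hold in probability.
\end{enumerate}
\end{thm}

\begin{proof}
Dividing $f$ and $R_k$ by a large constant only adds a constant to $a$. We may therefore assume that \eqref{B} and \eqref{R} hold with $\varepsilon_k=Ck^{-c}$, after decreasing $c$. The logarithmic potentials of $\nu_k$ and of $f_*\mu$ are
\[
U_k(z)=k^{-n}\log|\det(T_f+R_k-z)|,\qquad U(z)=\int\log|f-z|\,d\mu .
\]
Apply lemma \ref{upper} with $b=|f-z|+\epsilon$, and let first $k\to\infty$ and then $\epsilon\to0$. This shows that
\begin{equation}\label{limsup}
\limsup_kU_k(z)\le U(z)\qquad\text{for all }z .
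\end{equation}
The Hardy--Littlewood maximal functions of the finite measures $f_*\omega_n$ on $\C$ and $(\im f)_*\omega_n$ on $\R$ are finite almost everywhere. Hence, for each Lipschitz realization $f$ and almost every $z$, the event $\mathcal A_M(z)$ occurs for some integer $M$. For such $z$ the function $\log|f-z|$ is integrable, so that by \eqref{A}
\begin{equation}\label{pot}
k^{-n}\int\log|f-z|\,B_k\to U(z).
\end{equation}

To prove (i), apply proposition \ref{prob} with $w_k=\varepsilon_k^{1/(2n+10)}$. This is a constant times a negative power of $k$, so the probabilities are summable, and $w_ka(1/w_k)\to0$. By the Borel--Cantelli lemma and \eqref{pot}, for each fixed $z$ and $M$ we have $\liminf U_k(z)\ge U(z)$ almost surely on $\mathcal A_M(z)$. Together with \eqref{limsup} and Fubini's theorem this shows that, almost surely, $U_k(z)\to U(z)$ for almost every $z$.

Fix such a realization. The measures $\nu_k$ have bounded mass and are supported in a fixed disc. If a subsequence converges weakly to $\nu$, then its potentials converge in $L^1_{\mathrm{loc}}$ to the potential of $\nu$. The latter is thus equal to $U$ almost everywhere, and taking Laplacians gives $\nu=f_*\mu$. This proves (i).

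In case (ii) we can choose $w_k\to0$, so slowly that $\varepsilon_k\le w_k^{2n+10}$, and such that $w_ka(1/w_k)\to0$. The probabilities in proposition \ref{prob} then tend to zero. Hence any subsequence has a further subsequence along which they are summable for every $z$ and $M$. Along it the previous argument gives almost sure convergence, which proves (ii).
\end{proof}

Recall that a Borel subset of a Fr\'echet space is \emph{prevalent} if there is a probability measure giving full mass to each of its translates \cite{HSY}. This is the usual substitute for ``almost every'' in infinite dimensions. Taking $a(\lambda)=\sqrt\lambda$, for which $\gamma$ is almost surely smooth, we obtain a statement in which no particular ensemble appears.

\begin{cor}
Assume that $X(1)$ is empty. Then the set of all $f\in C^\infty(X,\C)$ for which \eqref{law} holds is prevalent, and in particular dense.
\end{cor}

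\begin{rem}
The proof of (ii) uses only \eqref{A}, \eqref{B} and \eqref{R}, with any sequence $\varepsilon_k\to0$. By the Arzel\`a--Ascoli theorem, \eqref{B} holds for some such sequence as soon as the measures $k^{-n}|K_k(x,y)|^2$, where $K_k$ is the Bergman kernel, concentrate on the diagonal. According to \cite{Be3}, both this and \eqref{A} are true for an \emph{arbitrary} smooth metric on a big line bundle over a projective manifold, $\mu$ being the equilibrium measure. Hence (ii) holds in that setting as well.
\end{rem}

\section{Analytic symbols}

We next show that the condition on $a$ cannot be weakened. The reason is that an analytic symbol can be deformed into the complex domain without changing the spectrum, as in the work of Melin and Sj\"ostrand \cite{MS}. In the presence of a symmetry this is elementary.

Assume that $\mu\neq0$ and that the circle acts holomorphically and non-trivially on $X$, preserving $\omega$, and that the action lifts to $L$, preserving $\phi$. Examples are the projective spaces and, more generally, polarized toric and flag manifolds with invariant metrics. Write $f=\sum_{p\in\mathbb Z}f^{(p)}$ for the decomposition of a function into its components of weight $p$, and put
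\[
I(f)=\sum_pp\int|f^{(p)}|^2d\mu .
\]

\begin{prop}\label{analytic}
Let $f$ be continuous, and suppose that $\sum_pe^{2c|p|}\int|f^{(p)}|^2<\infty$ for some $c>0$. If $I(f)\ne0$, then the eigenvalues of $T_f$ satisfy
\[
\limsup_kk^{-n}\sum_i|\tau_i|^2<\int|f|^2d\mu .
\]
In particular \eqref{law} fails along every subsequence.
\end{prop}

\begin{proof}
The circle acts on $\Hk$ by unitary operators $e^{i\theta Y}$, and $e^{i\theta Y}T_{f^{(p)}}e^{-i\theta Y}=e^{ip\theta}T_{f^{(p)}}$. By analytic continuation, for real $s$ with $|s|<c$,
\[
e^{sY}T_fe^{-sY}=T_{f_s},\qquad f_s=\sum_pe^{sp}f^{(p)}\in L^2(X).
\]
Thus $T_f$ and $T_{f_s}$ have the same eigenvalues, and Schur's inequality gives
\[
\sum_i|\tau_i|^2\le\|T_{f_s}\|_2^2\le\int|f_s|^2B_k .
\]
By \eqref{A} and the invariance of $\mu$, the upper limit in the statement is at most
\[
\Phi(s)=\sum_pe^{2sp}\int|f^{(p)}|^2d\mu .
\]
But $\Phi(0)=\int|f|^2d\mu$ and $\Phi'(0)=2I(f)\ne0$.
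\end{proof}

\begin{cor}\label{iff}
Under the assumptions of this section, \eqref{law} holds in probability for $f=\gamma$ if and only if $\liminf a(\lambda)/\lambda=0$. If the lower limit is positive, then almost surely \eqref{law} fails along every subsequence.
\end{cor}

\begin{proof}
One direction is theorem \ref{main}. Suppose that the lower limit is positive. The eigenspace of frequency $\lambda$ is invariant under the circle, and it contains only weights with $|p|\le C\lambda$. Hence the sum in proposition \ref{analytic}, for $f=\gamma$, has expectation at most $\sum_je^{2cC\lambda_j-2a(\lambda_j)}$. This is finite for small $c$.

The quadratic form $I$ is continuous on $C^1(X)$. It is not zero, since the action is non-trivial on the invariant open set $X(0)$. So it is not zero on the span of $e_0,\dots,e_N$, for some $N$. When the remaining coefficients are fixed, $I(\gamma)$ is therefore a non-zero polynomial in the real and imaginary parts of $\xi_0,\dots,\xi_N$. Thus $I(\gamma)\ne0$ almost surely, and proposition \ref{analytic} applies.
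\end{proof}

For example, if $a(\lambda)=\lambda^\beta$, then \eqref{law} is almost surely true for $0<\beta<1$ and almost surely false for $\beta\ge1$.

\part{Harmonic forms}

Let $D=\db+\db^*$ and $\Box=D^2$, acting on forms with values in $L^k$. We now fix $q$, assume that $X(q-1)$ and $X(q+1)$ are empty, and let $\Hk$ be the space of harmonic $(0,q)$-forms. The projection $P$ and the function $B_k$ are defined as before, and
\[
\mu=(2\pi)^{-n}1_{X(q)}\big|(i\partial\db\phi)_n\big| .
\]
Property \eqref{A} holds in this generality \cite{Be1,Be2}. It remains to prove \eqref{B}, and to compare super Toeplitz operators with scalar ones. The case $q=0$ gives the estimate that was used in part 1.

\section{Forms of low energy}

The following argument is the localization of Demailly \cite{De}, combined with the model heat kernel as in Bismut \cite{Bi}, but keeping track of the remainder. For semi-positive bundles Berndtsson \cite{Bn} has obtained sharper eigenvalue estimates.

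Put $r=k^{-1/3}$. Cover $X$ by balls $U_i$ of radius $r$ and center $x_i$, with uniformly bounded overlap. Choose real functions $\zeta_i\in C_c^\infty(U_i)$ with $\sum\zeta_i^2=1$ and $|d\zeta_i|\le C/r$. On $U_i$ take holomorphic coordinates centered at $x_i$ and a trivialization of $L$, with uniform bounds, such that the $d\bar z_\nu$ are orthonormal at $x_i$ and
\[
\phi=\phi_0+O(|z|^3),\qquad\phi_0=\sum_\nu c_\nu|z_\nu|^2 .
\]
Let $\beta=\sum\beta_Jd\bar z_J$ be a $(0,j)$-form on $U_i$. If $x_i\in X(j)$, we denote by $\beta'$ the form obtained by deleting the term with $J=\{\nu:c_\nu<0\}$. Otherwise we put $\beta'=\beta$.

\begin{lem}\label{local}
Let $\alpha_1,\dots,\alpha_N$ be orthonormal $(0,j)$-forms with values in $L^k$ such that $\|D\alpha_l\|^2\le k^{2/3}$. Then, for all large $k$ and all $t\ge1/k$,
\[
\sum_{l,i}\|(\zeta_i\alpha_l)'\|^2\le C\big(k^{n-1}/t+tk^{2/3}N\big).
\]
\end{lem}

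\begin{proof}
A subscript $0$ refers to the model on $\C^n$ given by the constant metric $\omega(x_i)$ and the weight $k\phi_0$. Since $kr^3=1$, the norms $\|\cdot\|$ and $\|\cdot\|_0$ are uniformly equivalent for forms $\beta$ supported in $U_i$. Put $\delta_\nu=\partial_\nu-kc_\nu\bar z_\nu$. Integration by parts gives $\|\delta_\nu\beta_J\|_0^2=\|\db_\nu\beta_J\|_0^2+kc_\nu\|\beta_J\|_0^2$ and
\[
\|D_0\beta\|_0^2=\sum_J\Big(\sum_{\nu\notin J}\|\db_\nu\beta_J\|_0^2+\sum_{\nu\in J}\|\delta_\nu\beta_J\|_0^2\Big).
\]
Hence $\sum_\nu\|\delta_\nu\beta\|_0^2\le\|D_0\beta\|_0^2+Ck\|\beta\|_0^2$. On $U_i$ the two metrics differ by $O(r)$, and the derivatives of the two weights differ by $O(kr^2)=O(k^{1/3})$. Therefore
\[
|(D-D_0)\beta|\le Cr\sum_\nu|\delta_\nu\beta|+Ck^{1/3}|\beta| .
\]
For large $k$ it follows that $\|D_0\beta\|_0^2\le C(\|D\beta\|^2+k^{2/3}\|\beta\|^2)$. Since $|d\zeta_i|^2\le Ck^{2/3}$, we conclude that
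\begin{equation}\label{energy}
\sum_i\|D_0(\zeta_i\alpha_l)\|_0^2\le Ck^{2/3}.
\end{equation}

The model Laplacian $\Box_0$ acts separately on each component $\beta_J$. From the inequality $1\le e^{-tx}+tx$ we get
\[
\|\beta'\|_0^2\le(e^{-t\Box_0}\beta',\beta')_0+t\|D_0\beta\|_0^2 .
\]
Take $\beta=\zeta_i\alpha_l$ and sum over $i$ and $l$. By \eqref{energy} the last terms contribute at most $Ctk^{2/3}N$. The $\alpha_l$ are orthonormal, and the map $\alpha\mapsto(\zeta_i\alpha)'$ is uniformly bounded. So for fixed $i$ the sum over $l$ of the first terms is at most a constant times the trace of $e^{-t\Box_0}$ over $U_i$, restricted to the components that occur in $\beta'$. By Mehler's formula, the density of this trace on the component $J$ is
\[
\prod_{\nu\in J}\frac{kc_\nu}{\pi(e^{tkc_\nu}-1)}\prod_{\nu\notin J}\frac{kc_\nu}{\pi(1-e^{-tkc_\nu})},
\]
where a factor with $c_\nu=0$ equals $1/(\pi t)$. Every factor is at most $Ck$, because $t\ge1/k$. If the component $J$ occurs in $\beta'$, then either $c_\nu\ge0$ for some $\nu\in J$, or $c_\nu\le0$ for some $\nu\notin J$. The corresponding factor is at most $1/(\pi t)$. Thus the density is at most $Ck^{n-1}/t$. Since $\sum|U_i|\le C$, the lemma follows.
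\end{proof}

\begin{prop}\label{hankel}
If $X(q-1)$ and $X(q+1)$ are empty, then \eqref{B} holds with $\varepsilon_k=Ck^{-1/3}$.
\end{prop}

\begin{proof}
Let $j=q\pm1$, and let $N$ be the number of eigenvalues of $\Box$ on $(0,j)$-forms that are at most $k^{2/3}$. Apply lemma \ref{local} to the corresponding eigenforms. As $X(j)$ is empty, the left hand side equals $N$. Choosing $t=k^{-2/3}/(2C)$ we obtain $N=O(k^{n-1/3})$.

On $(0,q)$-forms write $1-P=Q_1+Q_2$, where $Q_1$ is the spectral projection of $\Box$ for the interval $(0,k^{2/3}]$. The operator $D$ maps the range of $Q_1$ injectively into the sum of the two spaces just considered. Hence $Q_1$ has rank $O(k^{n-1/3})$, and
\[
\|Q_1bP\|_2^2\le Ck^{n-1/3}\sup|b|^2 .
\]
For $\alpha\in\Hk$ we have $|D(b\alpha)|\le C|db||\alpha|$, and therefore
\[
\|Q_2b\alpha\|^2\le k^{-2/3}\|D(b\alpha)\|^2\le Ck^{-2/3}\|b\|_{\Lip}^2\|\alpha\|^2 .
\]
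Summing over an orthonormal basis of $\Hk$ finishes the proof.
\end{proof}

\section{Super Toeplitz operators}

The super Toeplitz operators of \cite{Be2}, whose symbols are differential forms, are of the form $T_A=PA$, where $A$ is a smooth endomorphism of the bundle of $(0,q)$-forms. We allow any such $A$, hermitian or not. At a point $x\in X(q)$, let $\theta$ be the unit $(0,q)$-covector spanned by the negative directions of the curvature, and put
\[
A_\chi(x)=\langle A\theta,\theta\rangle_x .
\]
This is the function which governs the spectrum in the hermitian case \cite{Be2}. We assume that $A_\chi$ extends to a Lipschitz function $f_0$ on $X$. This is automatic if the curvature is everywhere non-degenerate, or if $A$ is scalar.

\begin{thm}\label{forms}
Assume that $X(q-1)$ and $X(q+1)$ are empty and that $A$ is as above. Let $\tau_i$ be the eigenvalues of $T_{A+\gamma}$ on the space of harmonic $(0,q)$-forms with values in $L^k$. If $a(\lambda)=o(\lambda)$, then almost surely
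\[
\lim_kk^{-n}\sum_i\varphi(\tau_i)=(2\pi)^{-n}\int_{X(q)}\varphi(A_\chi+\gamma)\,\big|(i\partial\db\phi)_n\big|
\]
for all continuous functions $\varphi$ on $\C$. If only $\liminf a(\lambda)/\lambda=0$, the limits hold in probability.
\end{thm}

\begin{proof}
Properties \eqref{A} and \eqref{B} hold, so the proof of theorem \ref{main} applies to the present spaces $\Hk$ without change. We have $T_{A+\gamma}=T_{f_0+\gamma}+R_k$, where $R_k=P(A-f_0)$ is uniformly bounded. It thus suffices to show that $\|R_k\|_1=O(k^{n-1/12})$.

By the singular value decomposition there are orthonormal bases $(\alpha_l)$ and $(\beta_l)$ of $\Hk$ such that
\[
\|R_k\|_1=\sum_l\big((A-f_0)\alpha_l,\beta_l\big)=\sum_{l,i}\big((A-f_0)\zeta_i\alpha_l,\zeta_i\beta_l\big).
\]
On $U_i$, the matrix $\langle(A-f_0)d\bar z_J,d\bar z_K\rangle$ differs by $O(r)$ from its value at $x_i$. If $x_i\in X(q)$, then by the definition of $f_0$ the entry with $J=K=\{\nu:c_\nu<0\}$ vanishes at $x_i$. Hence, in all cases, the term with indices $l,i$ is bounded by a constant times
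\[
r\|\zeta_i\alpha_l\|\|\zeta_i\beta_l\|+\|(\zeta_i\alpha_l)'\|\|\zeta_i\beta_l\|+\|\zeta_i\alpha_l\|\|(\zeta_i\beta_l)'\| .
\]
Lemma \ref{local}, with $t=k^{-5/6}$, gives $\sum_{l,i}\|(\zeta_i\alpha_l)'\|^2\le Ck^{n-1/6}$, and similarly for the $\beta_l$. Since $\sum_{l,i}\|\zeta_i\alpha_l\|^2=\dim\Hk\le Ck^n$, the Cauchy--Schwarz inequality yields $\|R_k\|_1\le Ck^{n-1/12}$.
\end{proof}

\end{document}
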